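\documentclass[pra,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Wave-mediated locking yields maximal Bell violations in models of walking droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a Lorenz-like model of two walking droplets have recently produced Bell violations that outlast the isolation of the droplets, with a sustained CHSH parameter $S\approx2.42$. We prove that the same equations and protocol attain the algebraic maximum $S=4$. For every wave forcing and every memory, there are stiff symmetric double wells, with barrier heights as settings, whose outcomes form an exact Popescu--Rohrlich box however long the measurement is delayed. With the positions of the wells as settings, we also prove $S=4$ for spatially damped Bessel waves, and for a local field model whose waves are generated by impacts, travel at finite speed and are cut off by a gate. When the waves have no exponential spatial damping, a modified preparation reproduces the singlet statistics at all angles to any prescribed accuracy. Finally, when the settings are drawn after isolation and are only partly correlated with the preparation, the droplets reach the largest $S$ allowed to any local model. All of these violations rest on measurement dependence.
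\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem limits the correlations between two separated systems whose outcomes depend only on the local settings and on hidden variables distributed independently of those settings \cite{Bell1964}. In the form given by Clauser, Horne, Shimony and Holt (CHSH), the limit is $|S|\le2$ \cite{CHSH}. Quantum mechanics reaches $2\sqrt2$ \cite{Tsirelson}. The Popescu--Rohrlich (PR) box reaches the algebraic maximum of 4, although each of its outcomes is a fair coin that reveals nothing about the distant setting \cite{PR}. It has long been known that local models can exceed 2 if the hidden variables are correlated with the settings \cite{Brans,Hall2010}, and the required amount of this \emph{measurement dependence} has been determined \cite{Putz,HB}. In such models the distribution of the hidden variables is postulated. A separate question is whether a given classical dynamics generates it.

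Droplets walking on a vibrating bath are a natural system in which to ask this question \cite{Couder,BushOza}. Their waves extend over the apparatus and retain a record of its geometry, which led Vervoort to doubt measurement independence for pilot-wave systems \cite{Vervoort}. Nachbin found that droplets in separate cavities can synchronize, and that their correlations can survive isolation \cite{Nachbin}. Papatryfonos \emph{et al.} simulated a static Bell test, in which the coupling is never removed, and obtained $S=2.49\pm0.04$ \cite{Papatryfonos}.

The closest work to ours is that of L\'opez, Valani, Li and Bush \cite{Lopez}, whose model and protocol we adopt. They reduced two droplets in double wells to a pair of Lorenz-like systems and introduced a dynamic test, in which the droplets interact, are isolated, and are measured after a delay. For symmetric wells, their ensemble-averaged Bell parameter oscillates with the delay, peaking near 2.85 and averaging to 2. Tilted wells and a biased measurement give a sustained value near 2.42. To our knowledge this is the largest sustained violation reported for isolated droplets.

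That study leaves four matters open. First, its evidence is numerical and concerns moderate forcing and memory. Second, its waves are undamped sinusoids that appear everywhere at once, and its authors ask whether violations can occur in a local model with propagating waves. Third, it does not recover the angular dependence of quantum correlations. Fourth, each setting applied after isolation is determined by the setting used before it.

Here we address these four matters analytically. The mechanism is a simple form of drive--response synchronization \cite{Pecora}, in which the wave of one droplet selects the well occupied by the other. Other devices are known to imitate nonlocal correlations, including a mechanical PR box with internal signaling \cite{Filk}, cavities joined by an unmonitored coupler \cite{Wu}, and a numerically optimized phase-locking equation \cite{Alai}. Our contribution is to derive such correlations from pilot-wave equations of motion, with estimates valid for all time.

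In \S II, we define the models. In \S III, we describe how a stiff well responds to a wave force. In \S IV, we specify the Bell test, and in \S V we state the results. Their scope is discussed in \S VI, and the proofs are given in the Appendix.

\section{Model}

\subsection{Two droplets in double-well potentials}

We use the dimensionless variables of Ref.~\cite{Lopez}, in which the Faraday wavelength is $\lambda_F=2\pi$. The droplet positions obey
\begin{equation}
\ddot x_i+\dot x_i+V_i'(x_i)=F_{ii}+F_{ij},\qquad \{i,j\}=\{1,2\},
\label{eq:motion}
\end{equation}
where $F_{ij}$ is the force on droplet $i$ due to the waves of droplet $j$. Each trap is a symmetric quartic double well,
\begin{equation}
V_i(x_i)=k_i\ell_i^2\,U(u_i),\qquad u_i=\frac{x_i-\bar x_i}{\ell_i},\qquad U(u)=\tfrac14(u^2-1)^2 .
\end{equation}
It has width $w_i=2\ell_i$ and barrier height $h_i=k_i\ell_i^2/4$, and we call $k_i$ its stiffness. The centers $\bar x_1$ and $\bar x_2$ lie within $\pi$ of $-\delta$ and $+\delta$, respectively. The bath is flat at $t=0$.

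\subsection{Stroboscopic waves}

In the stroboscopic model \cite{Oza}, with wave forcing $R>0$, memory $\tau>0$ and a smooth even kernel $W$,
\begin{equation}
F_{ij}(t)=-R\,\zeta_{ij}(t)\int_0^t W'\big(x_i(t)-x_j(s)\big)e^{-(t-s)/\tau}\,ds .
\label{eq:strobe}
\end{equation}
Here $\zeta_{ii}=1$, while $\zeta_{12}=\zeta_{21}=\zeta$ drops from 1 to 0 at the isolation time $T_1$. The choice $W=\cos$ is equivalent to the twelve-dimensional system of Ref.~\cite{Lopez}, which we call the \emph{Lorenz-like model}.

\subsection{Local waves}

In experiments, an impact launches a front that leaves a decaying standing wave behind it \cite{Eddi}. We represent this by two traveling fields $\psi_\pm$ that excite the surface height $\eta$:
\begin{align}
(\partial_t\pm c\,\partial_x)\psi_\pm&=c(\mathrm i-\kappa)\psi_\pm+c\sum_j\rho\big(x-x_j(t)\big),\label{eq:psi}\\
\partial_t\eta&=-\eta/\tau+R\,\mathrm{Re}(\psi_++\psi_-).\label{eq:eta}
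\end{align}
The wave force on droplet $i$ is $-\partial_x\eta(x_i,t)$. The speed $c>0$ is finite, $\kappa\ge0$ is the spatial damping rate, and the footprint $\rho$ is a smooth even probability density supported in $[-1,1]$. The Lorenz-like model is the formal limit of infinite $c$, zero $\kappa$ and a point footprint.

Isolation is also local. A gate at the origin transmits a fraction $\zeta$ of each incident field and absorbs the rest:
\begin{equation}
\psi_\pm(0^\pm,t)=\zeta(t)\,\psi_\pm(0^\mp,t),\qquad \zeta(t)=\zeta_0\big((t-T_1)/\Theta\big).
\label{eq:gate}
\end{equation}
The fixed function $\zeta_0$ is smooth and nonincreasing, equal to 1 on $(-\infty,-1]$ and to 0 on $[0,\infty)$. The closing time is $\Theta\ge1$. After $T_1$ the two half-lines evolve autonomously. We call Eqs.~\eqref{eq:psi}--\eqref{eq:gate} the \emph{local model}. With the gate open, a resting droplet builds up the field $R\tau W(x-x_j)$, where $W$ is now the convolution of $\rho$ with $e^{-\kappa|x|}\cos x$.

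In either model, successive impacts may be restored by multiplying both the wave emission and the wave force by $\Pi(t/T_F)$. Here $T_F$ is the bouncing period, and $\Pi\ge0$ is a fixed continuous function of period 1 and mean 1, which may vanish during flight.

For general kernels we need only the far-field form
\begin{equation}
R\tau W'(r)=M(r)\big[\cos(r+\varphi)+o(1)\big],\qquad \frac{M(r+s)}{M(r)}\to e^{-\kappa s}\qquad(r\to\infty),
\label{eq:far}
\end{equation}
with $M>0$ and convergence uniform for bounded $s$. This holds for $\cos r$ and $J_0(r)$ with $\kappa=0$, and for the damped Bessel kernel $J_0(r)\operatorname{sech}(\kappa r)$. It also holds for the local model. There $W(r)=\mathrm{Re}[\hat\rho\,e^{(\mathrm i-\kappa)r}]$ for $r>1$, and $\hat\rho=\int\rho(x)e^{-(\mathrm i-\kappa)x}dx$ has positive real part.

\section{Synchronization in stiff wells}

Suppose that a droplet feels a force $F$ plus a remainder. Its equation of motion becomes
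\begin{equation}
\ddot u+\dot u+k\,[U'(u)-f]=e(t),\qquad f=\frac{F}{k\ell},
\label{eq:basic}
\end{equation}
where $e$ is the remainder divided by $\ell$. We use two kinds of trap, both with $k$ large.

A \emph{wide} trap has fixed $\ell$. The tilt $f$ is then small, and the droplet stays on the side where it started. Its position sets the phase of the wave that reaches its partner.

A \emph{narrow} trap has $k\ell$ of order one, so the partner's wave produces a tilt of order one. The droplet never moves far from the center of its own wave, where the slope vanishes. Its self-force is therefore negligible at any given $R$ and $\tau$, once $k$ is large enough. Three behaviors result:
\begin{enumerate}
\item \emph{Locking.} If $|f|>f_c=2/(3\sqrt3)$, the tilted potential has a single minimum. The droplet goes to the side $\sgn f$ wherever it starts.
\item \emph{Retention.} If also $|f|<\sqrt2$, that minimum lies in $|u|<\sqrt2$, where $U$ is below the barrier value $1/4$. The droplet keeps its side when the tilt is removed.
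\item \emph{Overshoot.} For $|f|$ in a window just above $\sqrt2$, abrupt removal of the tilt leaves enough energy for exactly one crossing. The droplet is captured on the opposite side.
\end{enumerate}
Appendix~\ref{app:single} proves these statements in the presence of the remainder $e$.

\section{Bell correlations and the test protocol}

Let $a,b\in\{0,1\}$ label the settings of the two traps. The dynamic test of Ref.~\cite{Lopez} has three stages:
\begin{enumerate}
\item The droplets interact until $T_1$, in traps determined by their own settings.
\item The droplets evolve in isolation for a delay $T_2$.
\item At $T_1+T_2$, each barrier is raised abruptly. We allow any factor between 1 and 10, which may depend on the local setting.
\end{enumerate}
The outcomes $A$ and $B$ are the eventual signs of $u_1$ and $u_2$. In a static test the first stage lasts forever. No runs are discarded. With $C(a,b)=\langle AB\rangle$, the Bell parameter is
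\begin{equation}
S=C(0,0)+C(0,1)+C(1,0)-C(1,1).
\end{equation}
The outcomes form a PR box if $AB=(-1)^{ab}$ in every run and both outcomes are unbiased. In that case $S=4$.

Fix an arbitrarily small $\mu_0>0$. We call an initial condition \emph{admissible} if
\begin{equation}
|u_1|\le2,\qquad U(u_2)\le\tfrac14-\mu_0,\qquad |\dot x_1|,|\dot x_2|\le1 .
\end{equation}
The ensemble may be any distribution of admissible initial conditions that is independent of the settings and places droplet 2 on either side with probability $1/2$. The condition on $u_2$ omits only a fraction $O(\sqrt{\mu_0})$ of the double well $|u_2|\le\sqrt2$.

\section{Dynamic Bell violations}

\subsection{Barrier heights as settings}

We first keep the equations, the protocol and the type of setting used for symmetric wells in Ref.~\cite{Lopez}. We also keep its separation and the width of its second trap.

\textbf{Theorem 1.} \emph{Consider the Lorenz-like model with any $R>0$ and $\tau>0$, with $\bar x_2=-\bar x_1=\delta$, $2\delta=7\lambda_F$ and $w_2=1.5\lambda_F$. Let $t_*>0$. There are a width $w_1$, two barrier heights for each trap, and a time $T_*$ such that every admissible initial condition gives
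\begin{equation}
B=\sgn u_2(0),\qquad A=(-1)^{ab}B,
\label{eq:PR}
\end{equation}
for all $T_1\ge T_*$ and all $T_2\ge t_*$. The outcomes thus form a PR box, and $S=4$. The conclusion persists under sufficiently small changes of $R$, $\tau$, the widths and the heights.}

During the interaction, droplet 1 locks to the same side as droplet 2 for all four pairs of settings. A higher barrier in trap 2 holds droplet 2 closer to the position from which it exerts the greatest force. A lower barrier in trap 1 lets that force displace droplet 1 further. The heights are chosen so that droplet 1 overshoots on isolation only when both effects are present.

\subsection{Waves with spatial decay and finite speed}

The overshoot requires abrupt isolation and closely tuned heights. Both requirements disappear if the settings are small displacements of the traps,
\begin{equation}
\bar x_1=-\delta+\alpha,\qquad \bar x_2=\delta+\beta .
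\end{equation}
The phases $\alpha$ and $\beta$ play the role of analyzer angles. We take $\alpha=0,\pi/2$ for $a=0,1$, and $\beta=\pi/4,-\pi/4$ for $b=0,1$.

\textbf{Theorem 2.} \emph{Consider the stroboscopic or the local model, with any $R$, $\tau$ and $c$, and let Eq.~\eqref{eq:far} hold with $0\le\kappa\le1/5$. For every sufficiently large $\delta$ with $2\delta+\varphi\equiv-\pi/2\pmod{2\pi}$, there are setting-independent widths and heights, a closing time $\Theta$ and a time $T_*$ with the following property. Every admissible initial condition gives Eq.~\eqref{eq:PR} in the static test, and in the dynamic test for all $T_1\ge T_*$ and $T_2\ge0$. Hence $S=4$ in both tests. This remains true under arbitrary additional forces of magnitude at most $\ell_1$. It also remains true with successive impacts, for all sufficiently small $T_F$.}

Here the minima of trap 2 are half a wavelength apart. Up to a positive amplitude and a small error, the force on droplet 1 is then $B\cos(\alpha-\beta)$. Locking and retention give $A=B\sgn\cos(\alpha-\beta)$.

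\subsection{The singlet correlation}

A weaker tilt shifts the barrier of trap 1 without removing it. A droplet placed at random near the barrier then records the magnitude of the force in its statistics.

\textbf{Theorem 3.} \emph{Consider either wave model, let Eq.~\eqref{eq:far} hold with $\kappa=0$, and let $\varepsilon>0$. There are a separation, widths, heights, and constants $f_0$, $T_0$, $\Theta$, $T_*$ with the following property. Let droplet 2 start as in \S IV. Let droplet 1 be placed on the bath at time $T_0$, at rest, with $u_1$ drawn independently and uniformly from $[-f_0,f_0]$. Then
\begin{equation}
\Big|\Pr(A,B\,|\,\alpha,\beta)-\tfrac14\big[1-AB\cos(\alpha-\beta)\big]\Big|\le\varepsilon
\label{eq:singlet}
\end{equation}
for all $\alpha,\beta\in[-\pi,\pi]$, all $T_1\ge T_*$ and all $T_2\ge0$.}

These are the statistics of a spin singlet measured along coplanar axes. Comparing a signal with a uniformly distributed threshold is the device of Bell's hidden-variable model of a single spin \cite{Bell1966}. Here the comparison is performed by the droplet's motion.

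\subsection{Settings drawn after isolation}

So far, as in Ref.~\cite{Lopez}, the settings are already in force during the interaction. We now prepare the traps using independent fair bits $\hat a$ at station 1, $\hat b$ at station 2, and $\sigma$ shared by both. The settings are drawn locally after isolation, using fresh independent randomness, with
\begin{equation}
\Pr(a\ne\hat a)=q_1,\qquad \Pr(b\ne\hat b)=q_2,\qquad 0\le q_i\le\tfrac12 .
\label{eq:q}
\end{equation}
The value $q_i=0$ describes a predetermined setting, and $q_i=1/2$ a completely free one.

Any local model with uniformly distributed settings, in which each pair of settings has probability at least $q_1q_2$ given the hidden variables, obeys the known bound \cite{Putz,HB}
\begin{equation}
S\le4-8q_1q_2 .
\label{eq:bound}
\end{equation}
Indeed, $S=4-8\Pr[AB\ne(-1)^{ab}]$, and any deterministic local responses fail for at least one of the four pairs. The droplets can realize the optimal strategy of Hall and Branciard \cite{HB}, including their use of a shared bit to remove bias.

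Both traps are now narrow, with centers $\bar x_1=-\delta+\pi(\hat a\oplus\sigma)$ and $\bar x_2=\delta+\pi\hat b$. We label the inner wells $+1$, so that $B=-\sgn u_2$. A measurement either raises the barrier or tilts the trap. Station 1 raises its barrier if $a=\hat a$, and otherwise tilts toward the outcome $(-1)^{\hat a+\sigma}$. Station 2 raises its barrier if $b=0$, and otherwise tilts toward $(-1)^{\hat b+\sigma}$.

\textbf{Theorem 4.} \emph{Let the waves be as in Theorem 2. For every sufficiently large $\delta$ with $2\delta+\varphi\equiv0\pmod{2\pi}$, there are widths, heights, a tilt, and times $\Theta$ and $T_*$ such that this protocol gives unbiased outcomes and
\begin{equation}
C(a,b)=(-1)^{ab}(1-2q_1q_2),\qquad S=4-8q_1q_2 .
\label{eq:opt}
\end{equation}
This holds for all initial conditions with $|u_i|\le2$ and $|\dot x_i|\le1$, all $T_1\ge T_*$ and all $T_2\ge0$.}

A violation therefore occurs unless $q_1=q_2=1/2$, even if one setting is completely free. The value 2.42 is reached when each setting agrees with its preparation bit in about 56\% of runs. The value $2\sqrt2$ requires about 62\%. The latter corresponds to 0.080 bits of mutual information between settings and preparation, the minimum for causal models \cite{HB}. Predetermined settings use 2 bits.

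\section{Discussion and Conclusions}

We have shown that the dynamic test of Ref.~\cite{Lopez} can give $S=4$ at every forcing and memory. A sustained violation needs no asymmetry of the wells, and its statistics need not depend on the delay. It survives spatial decay, finite wave speed, discrete impacts and isolation by a local gate.

These results are consistent with Bell's theorem. Information passes between the stations before isolation, and is useful afterwards only because the settings are correlated with the preparation. With free settings, Eq.~\eqref{eq:bound} gives $S\le2$ however complicated the local dynamics may be (see also Ref.~\cite{Yang}). Theorem 4 shows that this bound is attained over the whole range of Eq.~\eqref{eq:q}.

Our constructions have limitations. The traps are very stiff, and at least one is much narrower than the Faraday wavelength. We have not optimized the constants and make no claim of experimental feasibility. The droplets remain localized in their wells, so the theorems do not describe the chaotic states simulated in Ref.~\cite{Lopez}. Finally, the local model prescribes the bouncing and is not derived from the fluid equations. It shows that locality of the waves is no obstacle to dynamic violations, but the question remains open for the specific hydrodynamic model of Milewski \emph{et al.} \cite{Milewski}.

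\clearpage
\appendix

\noindent\textbf{Summary.} Appendix~\ref{app:waves} estimates the wave forces, Appendix~\ref{app:single} treats one droplet in a stiff well, and Appendix~\ref{app:proofs} proves the theorems. Constants in $O(\cdot)$ are independent of the stiffness being sent to infinity, of the initial condition, and of $t$, $T_1$ and $T_2$.

\section{Estimates of the wave forces}\label{app:waves}

Let $\delta>11$. The estimates below apply while $|x_1+\delta|\le10$ and $|x_2-\delta|\le10$. Lemma 3 then keeps the droplets strictly inside these intervals, so by continuity the estimates apply for all time.

Integrating Eqs.~\eqref{eq:psi}--\eqref{eq:gate} along characteristics gives $F_{ij}(t)=-\partial_x\eta_{ij}(x_i(t),t)$, with
\begin{multline}
\eta_{ij}(x,t)=R\int_{|r|\le ct}dr\,e^{-\kappa|r|}\cos r\int_{|r|/c}^t ds\,e^{-(t-s)/\tau}\\
\times\zeta_{ij}(s-|x|/c)\,\rho\big(x-r-x_j(s-|r|/c)\big).
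\label{eq:retarded}
\end{multline}
Only $|r|\le2\delta+21$ contributes.

Let $\bar F_{ij}$ denote the forces between droplets that have always rested at given points $x_1^*,x_2^*$. Since $W$ is even, $\bar F_{ii}=0$. For $i\ne j$, the stroboscopic model gives $\bar F_{ij}=-R\tau W'(x_i^*-x_j^*)\zeta(t)$. The local model gives
\begin{equation}
\bar F_{ij}=-R\tau W'(x_i^*-x_j^*)\,Z+\frac{R\tau}{c}\sgn(x_i^*)\,W(x_i^*-x_j^*)\,\dot Z,
\label{eq:rest}
\end{equation}
where $Z(t)=\tau^{-1}\int_{-\infty}^te^{-(t-s)/\tau}\zeta(s)\,ds$, and $Z$ and $\dot Z$ are evaluated at $t-|x_i^*|/c$. The function $Z$ decreases from 1 to 0, and both $Z$ and $\dot Z$ eventually decay as $e^{-t/\tau}$. Because $\dot Z$ is an average of translates of $\dot\zeta$, its total variation is $O(1/\Theta)$.

\textbf{Lemma 1.} \emph{There is a constant $K$, depending only on the wave model and $\delta$, and not on $T_1$ or $\Theta$, such that $|F_{ij}|\le K$. If $|x_i(t)-x_i^*|\le d$, and $|x_j(s)-x_j^*|\le d$ for $t_0\le s\le t$, then
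\begin{equation}
|F_{ij}(t)-\bar F_{ij}(t)|\le K\big(d+e^{-(t-t_0)/\tau}\big).
\end{equation}
For $i=j$, the exponential may be dropped if $t_0$ is the time at which the droplet was placed on the bath.}

\emph{Proof.} By Eqs.~\eqref{eq:strobe} and \eqref{eq:retarded}, each force is an integral against the weight $e^{-(t-s)/\tau}$. The integrand is bounded, and Lipschitz in the present position and in the emission position, uniformly for $\Theta\ge1$. This bounds the force. Replacing the positions after $t_0$ by the rest positions changes it by $O(d)$. Emissions before $t_0$ have total weight $O(e^{-(t-t_0)/\tau})$, since the travel time $|r|/c$ is bounded. Finally, a droplet that has rested since its placement has a wave that is even about its position, and so feels no self-force. $\square$

The same Lipschitz property gives existence and uniqueness of solutions by Picard iteration.

\section{One droplet in a stiff well}\label{app:single}

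The tools used here are standard: an energy function with a cross term \cite{Khalil}, and an energy balance along a separatrix \cite{GH}.

\subsection{Relaxation}

Let $f$ be constant and let $u_*$ be a nondegenerate minimum of $U(u)-fu$. Put $y=u-u_*$, $z=\dot y+y/2$, and
\begin{equation}
P=U(u)-U(u_*)-fy,\qquad L=P+\frac{z^2}{2k}+\frac{y^2}{8k}.
\end{equation}
We consider intervals $J\ni u_*$ on which
\begin{equation}
yP'\ge m(P+y^2),\qquad 0<m\le1,
\label{eq:m}
\end{equation}
in the following three cases.
\begin{enumerate}
\item[(i)] $J$ is compact and contains no other critical point. The ratio $yP'/(P+y^2)$ extends to a positive continuous function on $J$, so some $m$ exists.
\item[(ii)] $|f|>f_c$ and $J=\mathbb R$. The same argument applies, since the ratio tends to 4 at infinity.
\item[(iii)] $f=0$, $u_*=1$ and $J=\{u>0:U\le\frac14-\mu\}$. The ratio is $4u(u+1)/[(u+1)^2+4]\ge4u/5$, and $u\ge\sqrt{2\mu}$ on $J$. We may thus take $m=\sqrt\mu$.
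\end{enumerate}
In (i) and (ii), $m$ is uniform over compact families of such $f$ and $J$. Statements about the left well follow throughout by reflection.

\textbf{Lemma 2.} \emph{Let $u$ solve Eq.~\eqref{eq:basic} with $|e|\le E$, in one of these cases, with $km\ge1$. While $u\in J$,
\begin{equation}
\frac m2y^2\le P\le L,\qquad \dot L\le-\frac m4(L-L_\infty),\qquad L_\infty=\frac{8E^2}{mk}.
\end{equation}
If $J$ is a component of $\{P\le P_0\}$, $u(0)\in J$ and $\max(L(0),L_\infty)<P_0$, then $u$ never leaves $J$. These conclusions survive an abrupt increase of $k$ at fixed $f$.}

\emph{Proof.} On $J$ we have $P\ge0$, and integrating $yP'\ge my^2$ gives $P\ge my^2/2$. Direct differentiation gives
\begin{equation}
\dot L=-\frac{yP'}2-\frac{(z-y/2)^2}{2k}+\frac{ze}k .
\end{equation}
Using $(z-y/2)^2\ge z^2/2-y^2/4$ and $ze\le z^2/8+2e^2$, we obtain
\begin{equation}
\dot L\le-\frac m2(P+y^2)+\frac{y^2}{8k}-\frac{z^2}{8k}+\frac{2E^2}k\le-\frac m4L+\frac{2E^2}k .
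\end{equation}
Hence $P\le L\le\max(L(0),L_\infty)$, so $u$ cannot reach an end of $J$. Increasing $k$ lowers both $L$ and $L_\infty$. $\square$

\subsection{Confinement}

\textbf{Lemma 3.} \emph{Let a droplet with $|\dot x(0)|\le1$ feel, besides its trap, a force bounded independently of $k$. For large $k$, the following hold before and after the measurement.}

(a) \emph{In a wide trap with $U(u(0))\le\frac14-\mu_0$, the droplet never changes side and $|u|<\sqrt2$. After a time $O(\ln k)$ it stays within $O(k^{-1/2})$ of the minimum.}

(b) \emph{In a narrow trap with $|u(0)|\le2$, we have $x-\bar x=O(k^{-3/4})$ and $\dot x=O(1)$ at all times.}

\emph{Proof.} For (a), apply Lemma 2 in case (iii), with $\mu=\mu_0/2$ and $E=O(1)$. Then $L(0)\le\frac14-\mu_0+O(1/k)$ and $L_\infty=O(1/k)$.

For (b), write the motion as Eq.~\eqref{eq:basic} with $f=1$, absorbing the difference into $e=O(k)$. In case (ii), both $L(0)$ and $L_\infty$ are $O(k)$. Since $P$ grows quartically, $u=O(k^{1/4})$ and $\dot u=O(k)$. Multiplying by $\ell=O(1/k)$ gives the claim. $\square$

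\subsection{Retention}

Let $u_+(g)$ be the largest root of $U'(u)=g$. For $t\ge t_1$, consider
\begin{equation}
\ddot u+\dot u+k(t)U'(u)=k\,g(t)+e(t),\qquad g=g_0D(t)+g_1(t),\qquad |e|\le k^{1/3}.
\label{eq:release}
\end{equation}
Here $k(t)$ starts at $k$ and may jump upward once. The function $D$ is nonincreasing, from $D(t_1)=1$ to 0, and may be discontinuous. We assume $g_1(t_1)=0$ and $|g|\le C_0e^{-(t-t_1)/\tau}$.

\textbf{Lemma 4.} \emph{For each compact set $\Gamma\subset[-\frac1{20},\sqrt2)$ there is $\nu>0$, depending only on $\Gamma$, with the following property. Suppose that $g_0\in\Gamma$, that $g_1$ has total variation at most $\nu$, and that $|u-u_+(g_0)|+|\dot u|/\sqrt k\le\nu$ at $t_1$. If $k$ is large enough, depending on $\Gamma$, $C_0$ and $\tau$, then $u\ge\nu$ for all $t\ge t_1$.}

\emph{Proof.} Define
\begin{equation}
f(t)=\frac{k\,g(t)}{k(t)},\qquad H=\frac{\dot u^2}{2k(t)}+U(u),\qquad N=H+f(t)(\sqrt2-u).
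\end{equation}
The jump of $k(t)$ cannot increase $H$. While $0<u<\sqrt2$, therefore,
\begin{equation}
dN\le\frac{\dot u(e-\dot u)}{k(t)}\,dt+(\sqrt2-u)\,df\le\tfrac14k^{-1/3}dt+\sqrt2\,(df)_+ .
\end{equation}
Let $g_-=\max(-g_0,0)$. The upward variation of $f$ is at most $g_-+2\nu$, and $f\ge-g_--\nu$. It follows that
\begin{equation}
H(t)\le N_0+2\sqrt2\,g_-+O(\nu)+\tfrac14k^{-1/3}(t-t_1),
\end{equation}
where $N_0$ is the value of $U(u)+g_0(\sqrt2-u)$ at $u_+(g_0)$. That function increases strictly for $u>u_+$.

If $0\le g_0<\sqrt2$, then $u_+<\sqrt2$, so $N_0<U(\sqrt2)=1/4$. If $g_0<0$, comparison with $u=1$ gives $N_0<0$, while $2\sqrt2g_-<0.15$. By compactness there is $\mu>0$ such that, for small $\nu$ and large $k$, $H\le\frac14-2\mu$ until $t_2=t_1+\tau\ln k$. In particular, $u$ cannot reach $0$ or $\sqrt2$ before $t_2$.

After $t_2$ we have $|kg+e|\le2k^{1/3}$. Apply Lemma 2 in case (iii), with $L(t_2)=H(t_2)+O(k^{-1/2})$ and $L_\infty=O(k^{-1/3})$. It gives $u\ge\sqrt{2\mu}$ forever, and we take $\nu\le\sqrt{2\mu}$. $\square$

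\subsection{Overshoot}

\textbf{Lemma 5.} \emph{Put $\gamma=k^{-1/2}$. Let $u$ solve Eq.~\eqref{eq:basic} with $f=0$, $|e|\le k^{1/3}$ and
\begin{equation}
u(0)>\sqrt2,\qquad U(u(0))=\tfrac14+\tfrac43\gamma+O(\gamma^2),\qquad |\dot u(0)|\le\gamma .
\end{equation}
For large $k$ there is a time $t_k=O(k^{-1/4})$ after which $u<0$ forever, even if the barrier is raised at any time after $t_k$.}

\emph{Proof.} Use the fast time $s=t\sqrt k$, with $p=du/ds$ and $H=p^2/2+U$. Then
\begin{equation}
\frac{dp}{ds}=-U'(u)-\gamma p+O(\gamma^{4/3}),\qquad dH=\big[-\gamma|p|+O(\gamma^{4/3})\big]\,|du| .
\end{equation}
Initially $p=O(\gamma^2)$, so $p$ is negative after a fast time $O(\gamma^2)$. We follow one swing to the left and then one to the right. While $|u|\le2$ the path length is bounded, so $H\le\frac14+O(\gamma)$. This in turn ensures $|u|<2$ and $|p|\le1$. Hence $H=\frac14+O(\gamma)$, and $|p|=p_0(u)+O(\sqrt\gamma)$ with $p_0=|u|\sqrt{(1-u^2/2)_+}$. Integrating along the path gives
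\begin{equation}
H=\tfrac14+\gamma\Big(\tfrac43-\int p_0\,|du|\Big)+o(\gamma),\qquad \int_0^{\sqrt2}p_0\,du=\tfrac23,\qquad\int_0^{1/2}p_0\,du\le\tfrac18 .
\end{equation}
For $\frac12\le|u|\le1.4$ the speed is bounded away from zero. For $|u|\ge1.4$ the restoring acceleration exceeds 1. Each passage through $|u|\ge\frac12$ thus takes a bounded fast time.

On the first swing, while $-\frac12\le u\le\sqrt2$, the path integral is at most $\frac23+\frac18$. So $H\ge\frac14+\gamma/2$ and $|p|\ge\sqrt\gamma$. The droplet crosses the barrier in a fast time $O(\gamma^{-1/2})$ and then turns at $u=-\sqrt2+O(\gamma)$.

On the second swing, once $u\ge-\frac12$, the path integral is at least $2-\frac18-o(1)$. So $H\le\frac14-\gamma/2$, which forces $u\le-\sqrt\gamma$. On $[-\frac12,-\sqrt\gamma]$ we have $dp/ds\le-\sqrt\gamma/2$. The droplet therefore stops within a further fast time $O(\gamma^{-1/2})$, that is, at a time $t_k=O(k^{-1/4})$.

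At $t_k$, the function $L$ of the left well satisfies $L\le\frac14-\gamma/2+\gamma^2/4$. Apply Lemma 2 in case (iii) with $\mu=\gamma/4$. Then $m=k^{-1/4}/2$ and $L_\infty=16k^{-1/12}$. Both $L(t_k)$ and $L_\infty$ are below $\frac14-\mu$ for large $k$, so the droplet is trapped. $\square$

\section{Proofs of the theorems}\label{app:proofs}

\subsection{Proof of Theorem 1}

\emph{The wide trap.} We have $\ell_2=3\pi/2$. Give trap 2 the stiffness $k_2=2^bk_0$, with $k_0$ large. By Lemma 3(a), $B=\sgn u_2(0)$. Since $2\delta$ is a multiple of $2\pi$, the equations are invariant under $(u_1,u_2)\to(-u_1,-u_2)$. We may therefore assume $B=+1$.

Write $\xi_i=x_i-\bar x_i$. Before isolation, the forces at rest are $\bar F_{12}=-\bar F_{21}=R\tau\sin(\xi_1-\xi_2)$. If $\xi_1=0$, droplet 2 has a nondegenerate equilibrium at $\xi_2=3\pi/2-\Delta_b$, where
\begin{equation}
k_2\ell_2\,U'(1-\Delta_b/\ell_2)=-R\tau\cos\Delta_b,\qquad \Delta_b=\frac{R\tau}{2^{b+1}k_0}+O(k_0^{-2}).
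\end{equation}
The force on droplet 1 is then $G_b=R\tau\cos\Delta_b$. For large $k_0$,
\begin{equation}
0<G_0<G_1<\sqrt2\,G_0 .
\end{equation}
We fix $k_0$ large enough for this and for the convergence step below. Neither requirement depends on the stiffness $k$ chosen next.

\emph{The narrow trap.} For large $k$, let $\hat u>\sqrt2$ solve $U(\hat u)=\frac14+\frac43k^{-1/2}$, and set
\begin{equation}
\ell_1=\frac{G_1}{k\,U'(\hat u)},\qquad k_1=2^{1-a}k .
\end{equation}
The coupled equilibrium conditions are
\begin{equation}
k_1\ell_1U'(u_1)=R\tau\sin(\ell_1u_1-\xi_2)=-k_2\ell_2U'(\xi_2/\ell_2).
\end{equation}
Regard $k_1\ell_1$ and $\ell_1$ as independent parameters. At $\ell_1=0$ the system is triangular with a nondegenerate solution. The implicit function theorem gives an equilibrium $(x_1^*,x_2^*)$ at which droplet 1 has the tilt
\begin{equation}
f_{ab}=2^{a-1}\,\frac{G_b}{G_1}\,U'(\hat u)+O(1/k).
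\end{equation}
As $k\to\infty$, $U'(\hat u)\to\sqrt2$. Thus $f_{00}$, $f_{01}$ and $f_{10}$ have limits in $(\frac12,\sqrt2)$, while $u_+(f_{11})=\hat u+O(1/k)$. All four tilts lie in $[\frac12,\frac32]$ and so exceed $f_c$.

\emph{Convergence.} Keep the coupling on, and suppose that $|x_i-x_i^*|\le d\le1$ for both droplets and all $t\ge t_0$. By Lemma 3 this holds with $d=1$ for some $t_0$, and we may assume $u_2\in[\frac12,\frac32]$ from then on. By Lemma 1, after a further time $\tau\ln(1/d)$ each total wave force is within $4Kd$ of its equilibrium value.

Apply Lemma 2 to each droplet, with its equilibrium tilt and $E=4Kd/\ell_i$. For droplet 1 use case (ii). For droplet 2, whose tilt is below $1/10$ in magnitude, use case (i) with $J=[\frac12,\frac32]$. One absolute constant $m$ serves for both. After a finite time $L\le2L_\infty$, and so
\begin{equation}
|x_i-x_i^*|\le\ell_i\sqrt{4L_\infty/m}\le\frac{23Kd}{m\sqrt{k_i}}\le\frac d2,
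\end{equation}
provided $k_0,k\ge(46K/m)^2$. Iterating, the positions converge to the equilibrium and $L\to0$, so the velocities tend to zero. The convergence is uniform over admissible initial conditions.

\emph{Isolation.} After $T_1$, droplet 1 feels only its trap and its own wave. Lemmas 1 and 3(b) give $e=F_{11}/\ell_1=O(k^{1/4})$, which is below $k^{1/3}$ for large $k$. Choose $T_*$ so large that the state at $T_1$ meets the initial conditions of Lemma 4 for $(a,b)\ne(1,1)$, and those of Lemma 5 for $(a,b)=(1,1)$.

In the first case Lemma 4, with $g_0=f_{ab}$, $D=\zeta$ and $g_1=0$, gives $A=+1$. In the second case Lemma 5 gives $A=-1$, provided $k$ was taken large enough that $t_k<t_*$. This is Eq.~\eqref{eq:PR}.

Relative changes of at most $1/k$ in $R$, $\tau$, the widths and the heights alter each $f_{ab}$ by $O(1/k)$. The argument already allows an error of that size. $\square$

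\subsection{Proof of Theorem 2}

\emph{Choice of traps.} Take $\ell_2=\pi/2$ and put $\theta=\beta-\alpha$. Use the rest positions $x_1^*=\bar x_1$ and $x_2^*=\bar x_2+B\pi/2$, with $B=\sgn u_2(0)$. Before isolation, Eq.~\eqref{eq:far} gives
\begin{equation}
\bar F_{12}=M(2\delta)\big[e^{-\kappa(\theta+B\pi/2)}B\cos\theta+o(1)\big]\qquad(\delta\to\infty).
\label{eq:force}
\end{equation}
For our angles, $\cos\theta=(-1)^{ab}/\sqrt2$, and $\theta+B\pi/2$ lies in an interval of length $2\pi$. For large $\delta$, the eight forces therefore have the signs $(-1)^{ab}B$. Their magnitudes differ by a factor of at most
\begin{equation}
e^{2\pi/5}+o(1)<3.6<\sqrt2/f_c .
\end{equation}
Hence there is $F_*>0$ such that all eight tilts $g_0=\bar F_{12}/F_*$ satisfy $f_c<|g_0|<\sqrt2$.

Let $\nu$ be given by Lemma 4 for the set of values $|g_0|$. In the local model, choose $\Theta$ so that the last term of Eq.~\eqref{eq:rest} has total variation at most $\nu F_*$, and put $t_1=T_1-\Theta$. In the stroboscopic model, put $t_1=T_1$. Finally, for large $k$, set
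\begin{equation}
k_1=k,\qquad \ell_1=F_*/k,\qquad k_2=k^2 .
\label{eq:traps}
\end{equation}

\emph{Locking and retention.} By Lemma 3, droplet 2 keeps its side. After a time $O(\ln k)$, both droplets stay within $O(k^{-3/4})$ of the points $x_i^*$. By Lemma 1, from a time $O(\ln k)$ onward,
\begin{equation}
e=(F_{11}+F_{12}-\bar F_{12})/\ell_1=O(k^{1/4}),
\label{eq:e}
\end{equation}
so that $|e|\le k^{1/3}$. Until $t_1$, droplet 1 obeys Eq.~\eqref{eq:basic} with $f=g_0$. Lemma 2, case (ii), reduces $L$ from $O(k)$ to $O(k^{-1/3})$ in a further time $O(\ln k)$. Thus $\sgn u_1=\sgn g_0=(-1)^{ab}B$, which proves the static statement.

For sufficiently large $T_1$, the hypotheses of Lemma 4 now hold at $t_1$, after reflection if $g_0<0$. The functions $g_0D$ and $g_1$ are the two terms of Eq.~\eqref{eq:rest} divided by $F_*$. In the stroboscopic model, $D=\zeta$ and $g_1=0$. So $u_1$ keeps its sign, with $|u_1|\ge\nu$, through isolation and measurement. Additional forces bounded by $\ell_1$ leave Lemma 3 intact and change $e$ by at most 1.

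\emph{Impacts.} The wave forces are now bounded by $2K\max\Pi$. Fix $k$ large enough that Lemma 3 also applies with this bound. Positions and velocities are then bounded uniformly in $T_F$.

Let $\mathcal F_i(t)$ be the total wave force that the actual paths would produce if $\Pi$ were equal to 1. By Eqs.~\eqref{eq:strobe} and \eqref{eq:retarded}, it is bounded and Lipschitz in $t$, uniformly in $T_F$. The function $\Phi(t)=\int_0^t[\Pi(s/T_F)-1]\,ds$ satisfies $|\Phi|\le T_F$. Integration by parts in the memory integral shows that modulating the emission changes the wave slope by $O(T_F)$. The actual force is therefore
\begin{equation}
\Pi(t/T_F)\,\mathcal F_i+O(T_F)=\mathcal F_i+\frac{d}{dt}(\Phi\mathcal F_i)+O(T_F).
\end{equation}
Let $v_i$ solve $\ddot v_i+\dot v_i+v_i=\frac d{dt}(\Phi\mathcal F_i)$ with zero initial data. The pair $(v_i,\dot v_i-\Phi\mathcal F_i)$ obeys a stable linear system with input $O(T_F)$, so $v_i=O(T_F)$ for all time.

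The trap forces and the wave forces are Lipschitz in the paths. Hence the paths $x_i-v_i$ solve the model without impacts, with the same initial data and additional forces $O(T_F)$. For small $T_F$ these forces are below $\ell_1$, and the result just proved applies to $x_i-v_i$. Its bounds keep these paths a fixed distance from the barriers, so the paths $x_i$ have the same outcomes. $\square$

\subsection{Proof of Theorem 3}

Take $0<f_0\le1/40$, $\ell_2=\pi/2$ and $2\delta+\varphi\equiv\pi/2\pmod{2\pi}$. This reverses the sign in Eq.~\eqref{eq:force}. Put $F_*=M(2\delta)/f_0$, and take $\delta$ so large that the tilt $g_0=\bar F_{12}/F_*$ satisfies
\begin{equation}
|g_0+f_0B\cos\theta|\le f_0^2
\end{equation}
for all $\alpha$, $\beta$ and $B$. Choose $\nu$ for $\Gamma=[-\frac1{20},\frac1{20}]$, then $\Theta$ as above, and use the traps of Eq.~\eqref{eq:traps}. If $T_0$ is a sufficiently large multiple of $\ln k$, Eq.~\eqref{eq:e} holds from the moment droplet 1 is placed on the bath. For the self-force, this follows from the last statement of Lemma 1.

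The tilted potential $U-g_0u$ has its barrier at
\begin{equation}
u_{\rm top}=-g_0+O(f_0^3)=f_0B\cos\theta+O(f_0^2).
\end{equation}
With probability at least $1-f_0$, we have $|u_1(T_0)-u_{\rm top}|\ge f_0^2$. Since $U''\le-\frac12$ in this region, the droplet then starts at rest with energy at least $f_0^4/4$ below the barrier.

Apply Lemma 2, case (i), in the well on its side, with the level $P_0$ set $f_0^4/8$ below the barrier. By compactness, $m$ is independent of the angles, of the starting point and of $k$. For large $k$, the droplet stays in that well and $L$ falls to $O(k^{-1/3})$. Lemma 4 then preserves its side, so $A=\sgn[u_1(T_0)-u_{\rm top}]$.

The remaining runs change any probability by at most $f_0$, whatever outcome is recorded in them. Therefore
\begin{equation}
\Pr(A=+1\,|\,B)=\tfrac12(1-B\cos\theta)+O(f_0),
\end{equation}
with an absolute implied constant. Since $B$ is a fair coin, Eq.~\eqref{eq:singlet} follows for small $f_0$. $\square$

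\subsection{Proof of Theorem 4}

Take $x_i^*=\bar x_i$. The separation is $2\delta+\theta$ with $\theta\in\{-\pi,0,\pi\}$, so before isolation
\begin{equation}
\bar F_{12}=-\bar F_{21}=M(2\delta)\big[e^{-\kappa\theta}(-1)^{\hat a+\hat b+\sigma}+o(1)\big].
\end{equation}
The magnitudes again differ by a factor below 3.6. Choose $F_*$, $\nu$ and $\Theta$ as in the proof of Theorem 2. Give both traps stiffness $k$ and half-width $F_*/k$, and let the measurement tilt be a constant force $\pm F_*$.

Lemma 3(b) applies to both droplets at all times. The estimate \eqref{eq:e} thus holds for each of them once $t\ge\tau\ln k$. By Lemmas 2 and 4, a droplet whose barrier is raised gives the outcome $(-1)^{\hat a+\hat b+\sigma}$. A droplet whose trap is tilted eventually obeys Eq.~\eqref{eq:basic} with $f=\pm1$ and $|e|\le2k^{1/3}$. By Lemma 2, case (ii), it ends on the side favored by the tilt. Hence
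\begin{equation}
A=(-1)^{\sigma+\hat a+\hat b(1+a+\hat a)},\qquad B=(-1)^{\sigma+\hat b+\hat a(1+b)} .
\end{equation}
The bit $\sigma$ makes each outcome unbiased, and the product is
\begin{equation}
AB=(-1)^{ab+(a+\hat a)(b+\hat b)} .
\end{equation}
This differs from $(-1)^{ab}$ exactly when $a\ne\hat a$ and $b\ne\hat b$. Given $(a,b)$, that event has probability $q_1q_2$, which proves Eq.~\eqref{eq:opt}. $\square$

\end{document}
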